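\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\title[Stationary Gram matrices: a direct proof]{The Empirical Eigenvalue Distribution of a Stationary Gram Matrix: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assump}{Assumption A-\hspace{-0.15cm}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cplus}{\mathbb{C}^+}
\newcommand{\pit}{\tilde{\pi}}
\newcommand{\Dt}{\tilde{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\im}{Im}
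\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Consider an $N\times n$ window $Z_n$ of a stationary Gaussian field, rescaled by $n^{-1/2}$, and a deterministic matrix $A_n$ which is either pseudo-diagonal in the Fourier bases or square and Toeplitz. Hachem, Loubaton and Najim found the limiting eigenvalue distribution of $(Z_n+A_n)(Z_n+A_n)^*$ as $N/n\to c$, by reduction to their theorem on matrices with a variance profile.

We give a short proof which uses neither this reduction nor any other random matrix theorem. One integration by parts yields an inequality that controls the fluctuations, identifies the limit, and shows that the limiting equations have only one solution. The proof needs only a summable covariance function, and it also covers real fields.
\end{abstract}

\maketitle

\section{Introduction}

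\subsubsection*{The model}
Hachem, Loubaton and Najim \cite{HLN05} study the $N\times n$ matrix $Z_n$ with entries
\begin{equation}\label{model}
Z^n_j=\frac1{\sqrt n}\sum_{k\in\ZZ^2}h(k)\,U(j-k),\qquad j=(j_1,j_2),\quad 0\le j_1<N,\quad 0\le j_2<n.
\end{equation}
Here $h\in\ell^1(\ZZ^2)$, and the $U(j)$ are independent standard circular complex Gaussian variables. Their main result \cite[Theorem 4.1]{HLN05} concerns deterministic matrices $A_n$ that are pseudo-diagonal in the Fourier bases. It states that the empirical eigenvalue distributions of $(Z_n+A_n)(Z_n+A_n)^*$ and $(Z_n+A_n)^*(Z_n+A_n)$ converge in probability, and it describes the limits through a system of two equations. They also treat the case $A_n=0$ and the case of a square Toeplitz matrix $A_n$.

\subsubsection*{The main results}
We give a self-contained proof of these three statements (Theorems \ref{main}, \ref{centered} and \ref{square} below), including existence and uniqueness for the limiting system. The representation \eqref{model} is replaced by the weaker assumption that the covariance function is summable.

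\subsubsection*{Motivations}
The proof in \cite{HLN05} periodizes the field, controls the resulting error by Bai's inequality and a tightness argument, and Fourier transforms the periodized matrix into one with independent entries. The spectral analysis itself is imported from \cite{HLN06}, where uniqueness, existence and convergence each require their own argument. Our aim is to show that the direct route is shorter. It has three elements.

The first is a second moment identity for the resolvent $G$ of the Hermitian dilation of $Z_n+A_n$. Far from the real axis, it shows that $G$ is close to \emph{any} suitably bounded deterministic matrix $M$ which approximately solves the associated matrix equation (Lemma \ref{lem:random}).

The second is that \emph{any} solution of the limiting system gives such a matrix $M$, by an explicit formula (Lemma \ref{lem:det}). Since $G$ does not depend on the solution chosen, convergence and uniqueness follow together.

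The third is that a solution exists. With uniqueness already taken care of, this only needs compactness (Lemma \ref{lem:exist}).

Thus the random matrix is never modified, and we use no concentration inequality, no bound on $\|Z_n\|$ or $\|A_n\|$, and no separate stability estimate for the limiting system.

\subsubsection*{About the literature}
The tools are known; the contribution is the way they are combined. The closest direct proof is that of Boutet de Monvel, Khorunzhy and Vasilchuk \cite{BKV96}, who treat the centered case with summable covariance by Gaussian resolvent calculus (see also \cite{PS11}). Banna, Merlev\`ede and Peligrad \cite{BMP15} transfer that result to non-Gaussian fields. Girko \cite{Gir01} obtains deterministic approximations for non-centered models by studying the resolvent entry by entry.

The matrix equation mentioned above is now called the matrix Dyson equation \cite{Gir01,HRS07,AEK19}. Integration by parts inside a moment of the error goes back to \cite{KKP96}. It is central to the local laws of He, Knowles and Rosenthal \cite{HKR18} and of Erd\H{o}s, Kr\"uger and Schr\"oder \cite{EKS19}, and Lemma \ref{lem:random} is an elementary global version of their method. Alt and Kr\"uger \cite{AK22} also use moment norms that handle all test directions at once. For centered Gaussian matrices with a general nondegenerate covariance, see the recent work \cite{ZTZXS26}, which combines integration by parts with the Poincar\'e inequality and a stability analysis.

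The positivity properties \eqref{positive} come from \cite{HLN06}. Topological fixed point theorems have been used before to solve equations of this kind, see for instance \cite{AL22}. The comparison of Toeplitz and circulant matrices is classical. It is applied to $A_n$ in \cite{HLN05}; we apply it to the covariance of $Z_n$ as well.

\subsubsection*{Disclaimer}
References to statements in \cite{HLN05} follow the preprint of February 2005. We depart from that text at two points: a normalizing factor in the limiting system (Remark \ref{rem:factor}), and the form of the equations for real fields (Section \ref{sec:real}).

\section{Assumptions and useful results}

\subsection{Notations, assumptions and Stieltjes kernels}
As in \cite{HLN05}, both Gram matrices are studied together, and we take $N\le n$ with $N/n\to c\in(0,1]$. Matrix indices start at $0$. We write $\|X\|$ for the spectral norm and set, whatever the size of $X$,
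$$
\tau(X)=\frac1n\Tr X,\qquad \|X\|_2=\tau(XX^*)^{1/2}.
$$
For square matrices of size $N+n\le 2n$,
\begin{equation}\label{norms}
|\tau(X)|\le 2\|X\|,\qquad \|X\|_2\le2\|X\|,\qquad |\tau(XY)|\le 2\|X\|_2\|Y\|.
\end{equation}

For $l\in\ZZ$, let $e_l(u)=e^{2\pi\ii lu}$. Let $F_p=p^{-1/2}(e^{2\pi\ii jj'/p})_{0\le j,j'<p}$ be the unitary Fourier matrix. Let $J_p^l$ be the $p\times p$ matrix whose $(j,j')$ entry is $1$ if $j-j'=l$ and $0$ otherwise. The matrix $F_p^*\diag(e_l(j/p))_{j<p}F_p$ has the same description with the condition $j-j'\equiv l \pmod p$. These two matrices differ in $\min(|l|,p)$ entries, so
\begin{equation}\label{shift}
\big\|J_p^l-F_p^*\diag(e_l(j/p))_{j<p}F_p\big\|_2^2\le\min(|l|/n,1)\qquad (p\le n).
\end{equation}

\begin{assump}\label{A1}
The entries of $Z_n$ are centered, jointly Gaussian complex variables with
$$
\EE\, Z^n_jZ^n_{j'}=0,\qquad \EE\, Z^n_j\overline{Z^n_{j'}}=\frac1n\,C(j-j'),
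$$
where $C$ is the covariance function of a stationary field on $\ZZ^2$ and $\kappa=\sum_{k\in\ZZ^2}|C(k)|<\infty$.
\end{assump}

The spectral density of the field,
\begin{equation}\label{sigma}
\sigma(s,t)=\sum_{k\in\ZZ^2}C(k)\,e_{k_1}(s)\,e_{-k_2}(t),
\end{equation}
is continuous and takes its values in $[0,\kappa]$.

\begin{assump}\label{A2}
The $N\times n$ matrices $A_n$ are deterministic, and $\|A_n-F_N^*\Lambda_nF_n\|_2\to0$ for some $N\times n$ matrices $\Lambda_n$ that vanish off the diagonal. Moreover, with $\lambda_i=|\Lambda^n_{ii}|^2$, the measures $\frac1N\sum_{i<N}\delta_{(i/N,\lambda_i)}$ converge weakly to a compactly supported probability measure $H$.
\end{assump}

\begin{rem}\label{rem:model}
The model \eqref{model} satisfies (A-\ref{A1}) with $C(j)=\sum_kh(k)\overline{h(k-j)}$. In that case $\kappa\le(\sum_k|h(k)|)^2$ and $\sigma=|\Phi|^2$, where $\Phi(s,t)=\sum_kh(k)e_{k_1}(s)e_{-k_2}(t)$. The hypothesis on $A_n$ in \cite[Theorem 4.1]{HLN05} is (A-\ref{A2}) with $A_n=F_N^*\Lambda_nF_n$.
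\end{rem}

Fix $L$ such that $H$ is carried by $\cX=[0,1]\times[0,L]$. Following \cite{HLN06}, a \emph{Stieltjes kernel} on a compact metric space is a family of complex measures $\pi_z$, indexed by $z\in\Cplus=\{\im z>0\}$, with two properties:
\begin{itemize}
\item[-] for every continuous $g$, the function $z\mapsto\int g\,d\pi_z$ is analytic and bounded in modulus by $\|g\|_\infty/\im z$;
\item[-] if moreover $g\ge0$, then $\int g\,d\pi_z$ and $z\int g\,d\pi_z$ have nonnegative imaginary parts.
\end{itemize}

The Stieltjes transform of a probability measure $\mu$ on $\mathbb R$ is $f(z)=\int(x-z)^{-1}\mu(dx)$. We use the following textbook facts; see \cite{PS11} for the first three and \cite[Theorem 5.28]{Rud91} for the last.

\begin{prop}\label{facts}\
\begin{enumerate}
\item If $f$ is analytic on $\Cplus$, $\im f\ge0$, and $-\ii yf(\ii y)\to1$ as $y\to+\infty$, then $f$ is the Stieltjes transform of a probability measure.
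\item Let $\mu_n,\mu$ be probability measures. If the Stieltjes transforms of $\mu_n$ converge to that of $\mu$ on a set with an accumulation point in $\Cplus$, then $\mu_n\to\mu$ weakly.
\item If $\gamma$ is a standard real Gaussian variable and $\varphi$ is $C^1$ with $\varphi,\varphi'$ bounded, then $\EE\,\gamma\varphi(\gamma)=\EE\,\varphi'(\gamma)$.
\item (Schauder--Tychonoff) A continuous map from a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.
\end{enumerate}
\end{prop}

\subsection{The limiting system}
Let $\cK$ be the set of pairs $(\pi,\pit)$ of Stieltjes kernels on $\cX$. Given such a pair, define for $u,v\in[0,1]$ and $\lambda\ge0$
\begin{gather*}
\alpha_z(u)=1+\int\sigma(u,t)\,\pit_z(dt,d\zeta),\qquad
\beta_z(v)=1+c\int\sigma(t,v)\,\pi_z(dt,d\zeta),\\
m_z(u,v,\lambda)=\frac1{-z\alpha_z(u)+\lambda/\beta_z(v)},\qquad
\tilde m_z(u,v,\lambda)=\frac1{-z\beta_z(v)+\lambda/\alpha_z(u)}.
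\end{gather*}
The functions $\alpha_z$ and $\beta_z$ are continuous. Since $\sigma\ge0$,
\begin{equation}\label{ab}
\im\alpha_z\ge0,\quad \im\beta_z\ge0,\qquad \im(z\alpha_z)\ge\im z,\quad\im(z\beta_z)\ge\im z.
\end{equation}
In particular they do not vanish. The denominator $d=-z\alpha_z+\lambda/\beta_z$ satisfies $\im d\le-\im z$, and $d/z=-\alpha_z+\lambda/(z\beta_z)$ satisfies $\im(d/z)\le0$. Hence $m_z$ is well defined and continuous, and
\begin{equation}\label{positive}
|m_z|\le1/\im z,\qquad \im m_z\ge0,\qquad\im(zm_z)\ge0.
\end{equation}
The same holds for $\tilde m_z$, and in particular for $\tilde m_z(u,v,0)=-1/(z\beta_z(v))$.

The limiting system requires that, for all $z\in\Cplus$ and all continuous $g$ on $\cX$,
\begin{align}
\int g\,d\pi_z&=\int g(u,\lambda)\,m_z(u,cu,\lambda)\,H(du,d\lambda),\label{sys1}\\
\int g\,d\pit_z&=c\int g(cu,\lambda)\,\tilde m_z(u,cu,\lambda)\,H(du,d\lambda)+\int_c^1\frac{g(v,0)}{-z\beta_z(v)}\,dv.\label{sys2}
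\end{align}

\begin{rem}\label{rem:factor}
This is the system of \cite[Theorem 2.3]{HLN05}. The support conditions imposed there follow from the equations. The last integral is printed there with a factor $1-c$, which is correct only if it is taken against the uniform \emph{probability} on $[c,1]$. Otherwise $\tilde\mu$ below would have mass $c+(1-c)^2$. In \eqref{sys2}, $dv$ is Lebesgue measure.
\end{rem}

\begin{lemma}\label{lem:exist}
The system \eqref{sys1}--\eqref{sys2} has a solution in $\cK$. For every solution, $\pi_z(\cX)$ and $\pit_z(\cX)$ are Stieltjes transforms of probability measures.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Give $\cK$ the product topology of the coordinates $\int g\,d\pi_z$ and $\int g\,d\pit_z$, indexed by $(z,g)$. The set $\cK$ is convex and contains $(0,0)$. It is compact by Tychonoff's theorem: each coordinate is bounded, and a limit point is again a measure in $g$ (Riesz) and analytic in $z$ (Montel), and satisfies the same inequalities. It is metrizable because countably many coordinates separate its points.

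By \eqref{positive}, and since $c+\int_c^1dv=1$, the right-hand sides of \eqref{sys1}--\eqref{sys2} define a map from $\cK$ to $\cK$. Along a convergent sequence in $\cK$, the functions $\alpha_z$ and $\beta_z$ converge pointwise. The map is therefore continuous by dominated convergence, and Proposition \ref{facts}(4) gives a fixed point.

Finally, $|\alpha_{\ii y}-1|$ and $|\beta_{\ii y}-1|$ are at most $\kappa/y$. So $-\ii y\,m_{\ii y}$ and $-\ii y\,\tilde m_{\ii y}$ tend to $1$ as $y\to\infty$, uniformly for $\lambda\le L$. Take $g=1$ and apply Proposition \ref{facts}(1).
\end{proof}

\section{The limiting distribution in the non-centered stationary case}

\begin{theo}[the non-centered case, after \cite{HLN05}]\label{main}
Under (A-\ref{A1}) and (A-\ref{A2}), the system \eqref{sys1}--\eqref{sys2} has exactly one solution $(\pi,\pit)$ in $\cK$. The empirical eigenvalue distributions of $(Z_n+A_n)(Z_n+A_n)^*$ and $(Z_n+A_n)^*(Z_n+A_n)$ converge weakly, in probability, to the probability measures $\mu$ and $\tilde\mu$ with Stieltjes transforms
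$$
f(z)=\pi_z(\cX)\qquad\text{and}\qquad\tilde f(z)=\pit_z(\cX).
$$
\end{theo}

\subsection{Proof of Theorem \ref{main}}
Fix $w$ with $\re w>0$ and $\eta=\im w>2\sqrt\kappa$, and put $z=w^2$. The points $z$ obtained in this way form a nonempty open subset $\Omega$ of $\Cplus$. We mostly drop the index $n$. Set
$$
\bZ=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad
\bA=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
G=(\bZ+\bA-wI)^{-1},
$$
so that $\|G\|\le1/\eta$. Since $\bZ$ is a centered Gaussian vector in the real space of Hermitian matrices, we can write it as a finite sum $\bZ=\sum_r\gamma_rW_r$, with deterministic Hermitian $W_r$ and independent standard real Gaussian $\gamma_r$.

The covariance enters through two formulas. For $k\in\ZZ^2$, let $P_k=J_N^{k_1}\oplus0$ and $Q_k=0\oplus J_n^{-k_2}$. These are block diagonal matrices of size $N+n$ and of norm at most $1$. For every square matrix $X$ of that size,
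\begin{gather}
\cS(X):=\sum_rW_rXW_r=\sum_{k\in\ZZ^2}C(k)\big(\tau(Q_kX)P_k+\tau(P_kX)Q_k\big),\label{S}\\
\sum_r|\tau(W_rX)|^2\le\frac{4\kappa}{n^2}\,\|X\|^2.\label{small}
\end{gather}
To check them, take $X$ deterministic, with blocks $X_{11},X_{12},X_{21},X_{22}$. The left-hand sides are then $\EE\,\bZ X\bZ$ and $\EE|\tau(\bZ X)|^2$. By (A-\ref{A1}), the off-diagonal blocks of $\EE\,\bZ X\bZ$ vanish, and its diagonal blocks have entries
\begin{align*}
\EE(ZX_{22}Z^*)_{ii'}&=\frac1n\sum_{l,l'}C(i-i',l-l')(X_{22})_{ll'},\\
\EE(Z^*X_{11}Z)_{l'l}&=\frac1n\sum_{i,i'}C(i-i',l-l')(X_{11})_{i'i}.
\end{align*}
Grouping the terms according to $k=(i-i',l-l')$ gives \eqref{S}. Next, for any $N\times n$ array $(y_j)$, extended by zero, the Cauchy--Schwarz inequality gives
$$
\EE\Big|\sum_jy_jZ_j\Big|^2=\frac1n\sum_kC(k)\sum_jy_j\overline{y_{j-k}}\le\frac\kappa n\sum_j|y_j|^2.
$$
Thus each of the two terms of $\Tr(\bZ X)=\Tr(ZX_{21})+\overline{\Tr(ZX_{12}^*)}$ has mean square at most $\kappa\|X\|^2$, which gives \eqref{small}.

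The theorem rests on two lemmas. The first contains the whole probabilistic argument.

\begin{lemma}\label{lem:random}
Let $M=M_n$ be deterministic invertible matrices of size $N+n$, and put $R=M^{-1}-\bA+wI+\cS(M)$. Assume that
\begin{equation}\label{approx}
\|M\|\le1/\eta\qquad\text{and}\qquad\|R\|_2\xrightarrow[n\to\infty]{}0.
\end{equation}
Then
$$
\varepsilon_n:=\sup_{\|B\|\le1}\Big(\EE\big|\tau\big(B(G-M)\big)\big|^2\Big)^{1/2}\xrightarrow[n\to\infty]{}0,
$$
where the supremum is over deterministic matrices $B$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:random}]
By \eqref{norms}, $\varepsilon_n\le4/\eta$. Fix $B$ with $\|B\|\le1$ and let $\xi=\tau(B(G-M))$. From
$$
G-M=M(M^{-1}-G^{-1})G=M\big(R-\cS(M)-\bZ\big)G
$$
we get
$$
\EE|\xi|^2=\EE\big[\tau\big(BM(R-\cS(M))G\big)\,\bar\xi\,\big]-\sum_r\EE\big[\gamma_r\,\tau(BMW_rG)\,\bar\xi\,\big].
$$
Integrate by parts in $\gamma_r$, using $\partial G/\partial\gamma_r=-GW_rG$; all the functions involved are bounded. Since $\sum_rW_rGW_r=\cS(G)$, we obtain
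\begin{equation}\label{key}
\begin{split}
\EE|\xi|^2={}&\EE\big[\tau(BMRG)\,\bar\xi\,\big]+\EE\big[\tau\big(BM\,\cS(G-M)\,G\big)\,\bar\xi\,\big]\\
&+\EE\sum_r\tau(W_rGBM)\,\overline{\tau(W_rGBG)}.
\end{split}
\end{equation}
The matrices $GBM$ and $GBG$ have norm at most $\eta^{-2}$. By \eqref{norms}, the first term has modulus at most $8\eta^{-3}\|R\|_2$. By Cauchy--Schwarz and \eqref{small}, applied to each realization, the third has modulus at most $4\kappa\eta^{-4}n^{-2}$. For the second, \eqref{S} gives
$$
\|\cS(G-M)\|\le\sum_k|C(k)|\Big(\big|\tau\big(Q_k(G-M)\big)\big|+\big|\tau\big(P_k(G-M)\big)\big|\Big).
$$
Now $P_k$ and $Q_k$ are among the matrices in the definition of $\varepsilon_n$. The right-hand side therefore has $L^2$ norm at most $2\kappa\varepsilon_n$, and the second term has modulus at most $4\kappa\eta^{-2}\varepsilon_n^2$. Taking the supremum over $B$ yields
$$
\Big(1-\frac{4\kappa}{\eta^2}\Big)\varepsilon_n^2\le\frac{8\|R\|_2}{\eta^3}+\frac{4\kappa}{\eta^4n^2}.
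$$
As $\eta^2>4\kappa$, the lemma follows.
\end{proof}

The second lemma is deterministic. Put $\lambda_j=0$ for $N\le j<n$, and consider the points $x_i=(i/N,\min(\lambda_i,L))$ and $\tilde x_j=(j/n,\min(\lambda_j,L))$ of $\cX$. For $g$ continuous on $\cX$, define
$$
D(g)=\big(F_N^*\diag(g(x_i))_{i<N}F_N\big)\oplus0,\qquad
\Dt(g)=0\oplus\big(F_n^*\diag(g(\tilde x_j))_{j<n}F_n\big).
$$
Both have size $N+n$ and norm at most $\|g\|_\infty$, and $D(1)+\Dt(1)=I$. A function on $[0,1]$ is viewed as a function on $\cX$ through the first coordinate.

\begin{lemma}\label{lem:det}
Let $(\pi,\pit)\in\cK$ be any solution of \eqref{sys1}--\eqref{sys2}. There exist deterministic invertible matrices $M$ satisfying \eqref{approx} such that, for every continuous $g$ on $\cX$,
\begin{equation}\label{traces}
\tau\big(D(g)M\big)\to cw\int g\,d\pi_z,\qquad\tau\big(\Dt(g)M\big)\to w\int g\,d\pit_z.
\end{equation}
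\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:det}]
Let $\bA^\circ$ be defined like $\bA$, with $F_N^*\Lambda F_n$ in place of $A$, and set
$$
M=\big(\bA^\circ-wD(\alpha_z)-w\Dt(\beta_z)\big)^{-1}.
$$
Since $w=(z+|z|)/(2\re w)$ and $\im z=2\eta\re w$, the inequalities \eqref{ab} give $\im(w\alpha_z)\ge\eta$ and $\im(w\beta_z)\ge\eta$. The matrix $T$ being inverted thus satisfies $\im(y^*Ty)\le-\eta\,y^*y$ for every vector $y$. Hence $M$ exists and $\|M\|\le1/\eta$.

We next prove \eqref{traces}. After conjugation by $F_N\oplus F_n$, the matrices $D(g)$ and $\Dt(g)$ are diagonal, and $T$ splits into the blocks
$$
\begin{pmatrix}-w\alpha_z(i/N)&\Lambda_{ii}\\ \overline{\Lambda_{ii}}&-w\beta_z(i/n)\end{pmatrix}\quad(i<N)
\qquad\text{and}\qquad-w\beta_z(j/n)\quad(N\le j<n).
$$
Inverting these blocks gives
\begin{align*}
\tau\big(D(g)M\big)&=\frac wn\sum_{i<N}g(x_i)\,m_z\Big(\frac iN,\frac in,\lambda_i\Big),\\
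\tau\big(\Dt(g)M\big)&=\frac wn\sum_{i<N}g(\tilde x_i)\,\tilde m_z\Big(\frac iN,\frac in,\lambda_i\Big)+\frac wn\sum_{N\le j<n}\frac{g(j/n,0)}{-z\beta_z(j/n)}.
\end{align*}
By (A-\ref{A2}) and $N/n\to c$, the empirical measure of the triples $(i/N,i/n,\lambda_i)_{i<N}$ converges weakly to the law of $(u,cu,\lambda)$ under $H$. In the sums over $i$, the summands are bounded continuous functions of these triples, by \eqref{positive}. The sum over $j$ is a Riemann sum. The two limits are therefore $cw$ times the right-hand side of \eqref{sys1} and $w$ times that of \eqref{sys2}, as claimed.

It remains to estimate $R$. Let $p_k=cw\int e_{k_1}\,d\pi_z$ and $q_k=w\int e_{-k_2}\,d\pit_z$. By \eqref{sigma},
$$
w\alpha_z=w+\sum_kC(k)\,q_k\,e_{k_1},\qquad w\beta_z=w+\sum_kC(k)\,p_k\,e_{-k_2}.
$$
Together with \eqref{S}, this gives
$$
R=\bA^\circ-\bA+\sum_kC(k)\Big[\tau(Q_kM)P_k-q_kD(e_{k_1})+\tau(P_kM)Q_k-p_k\Dt(e_{-k_2})\Big].
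$$
For fixed $k$, \eqref{shift} shows that $\|P_k-D(e_{k_1})\|_2\to0$ and $\|Q_k-\Dt(e_{-k_2})\|_2\to0$. By \eqref{norms} and \eqref{traces}, it follows that $\tau(P_kM)\to p_k$ and $\tau(Q_kM)\to q_k$. So each bracket tends to $0$ in the norm $\|\cdot\|_2$. The brackets are bounded uniformly in $k$ and $n$, and $C$ is summable, so the series tends to $0$ by dominated convergence. Finally, $\|\bA^\circ-\bA\|_2\to0$ by (A-\ref{A2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A solution exists by Lemma \ref{lem:exist}. For any solution $(\pi,\pit)$, any $z=w^2\in\Omega$ and any continuous $g$, Lemmas \ref{lem:random} and \ref{lem:det} give
\begin{equation}\label{limit}
\tau\big(D(g)G\big)\xrightarrow{L^2}cw\int g\,d\pi_z,\qquad
\tau\big(\Dt(g)G\big)\xrightarrow{L^2}w\int g\,d\pit_z.
\end{equation}
The left-hand sides do not involve $(\pi,\pit)$. Any two solutions therefore agree on $\Omega$, and on all of $\Cplus$ by analyticity.

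Let $\Sigma=Z+A$. The diagonal blocks of $G$ are $w(\Sigma\Sigma^*-zI)^{-1}$ and $w(\Sigma^*\Sigma-zI)^{-1}$. With $g=1$, \eqref{limit} becomes
$$
\frac1N\Tr(\Sigma\Sigma^*-zI)^{-1}\xrightarrow{L^2}f(z),\qquad
\frac1n\Tr(\Sigma^*\Sigma-zI)^{-1}\xrightarrow{L^2}\tilde f(z)\qquad(z\in\Omega).
$$
Every subsequence has a further subsequence along which these limits hold almost surely on a countable dense subset of $\Omega$. Along it, the two empirical distributions converge almost surely to $\mu$ and $\tilde\mu$, by Lemma \ref{lem:exist} and Proposition \ref{facts}(2). This proves convergence in probability.
\end{proof}

\section{The limiting distribution in the centered case and in the square case}

Suppose that $H$ is the image of Lebesgue measure under $u\mapsto(u,\phi(u))$ with $\phi$ continuous, and that either $\phi=0$ or $c=1$. Then the right-hand sides of \eqref{sys1}--\eqref{sys2} are carried by the graph of $\phi$. Identifying this graph with $[0,1]$, we may read the system as one for Stieltjes kernels on $[0,1]$. We do so in the next two results, which contain Theorems 3.1 and 4.2 of \cite{HLN05}.

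\begin{theo}[the centered case, after \cite{BKV96,Gir01,HLN05}]\label{centered}
Under (A-\ref{A1}), there is exactly one Stieltjes kernel $\pi$ on $[0,1]$ such that, for all continuous $g$,
\begin{equation}\label{eq:centered}
\int g\,d\pi_z=\int_0^1\frac{g(u)}{-z+\int_0^1\frac{\sigma(u,t)}{1+c\int\sigma(x,t)\,\pi_z(dx)}\,dt}\,du.
\end{equation}
The empirical eigenvalue distribution of $Z_nZ_n^*$ converges in probability to the probability measure with Stieltjes transform $\pi_z([0,1])$.
\end{theo}

\begin{proof}
Apply Theorem \ref{main} with $A_n=\Lambda_n=0$ and $H=du\otimes\delta_0$. Equation \eqref{sys2} reads $\pit_z(dv)=-dv/(z\beta_z(v))$. By \eqref{positive}, this formula defines a Stieltjes kernel whenever $\pi$ is one. Substituting it into \eqref{sys1} gives \eqref{eq:centered}. The solutions of the system and those of \eqref{eq:centered} are thus in bijection.
\end{proof}

\begin{theo}[the square Toeplitz case, after \cite{HLN05}]\label{square}
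Assume (A-\ref{A1}) with $N=n$. Let $A_n=(a(j-j'))_{0\le j,j'<n}$ with $a\in\ell^1(\ZZ)$, and let $\psi=\sum_la(l)e_l$. There is exactly one pair of Stieltjes kernels on $[0,1]$ such that, for all continuous $g$,
\begin{align*}
\int g\,d\pi_z&=\int_0^1\frac{g(u)\,du}{-z\big(1+\int\sigma(u,\cdot)\,d\pit_z\big)+\frac{|\psi(u)|^2}{1+\int\sigma(\cdot,u)\,d\pi_z}},\\
\int g\,d\pit_z&=\int_0^1\frac{g(u)\,du}{-z\big(1+\int\sigma(\cdot,u)\,d\pi_z\big)+\frac{|\psi(u)|^2}{1+\int\sigma(u,\cdot)\,d\pit_z}}.
\end{align*}
The empirical eigenvalue distributions of $(Z_n+A_n)(Z_n+A_n)^*$ and $(Z_n+A_n)^*(Z_n+A_n)$ converge in probability to the probability measures with Stieltjes transforms $\pi_z([0,1])$ and $\pit_z([0,1])$.
\end{theo}

\begin{proof}
Take $\Lambda_n=\diag(\psi(j/n))_{j<n}$. Since $A_n=\sum_la(l)J_n^l$, \eqref{shift} and dominated convergence give
$$
\|A_n-F_n^*\Lambda_nF_n\|_2\le\sum_l|a(l)|\min(|l|/n,1)^{1/2}\to0.
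$$
As $\psi$ is continuous, (A-\ref{A2}) holds with $H$ the image of Lebesgue measure under $u\mapsto(u,|\psi(u)|^2)$. Apply Theorem \ref{main} with $c=1$.
\end{proof}

\section{Remarks on the real case}\label{sec:real}

Replace (A-\ref{A1}) by the assumption that the entries of $Z_n$ are real, centered and jointly Gaussian, with $\EE\,Z^n_jZ^n_{j'}=C(j-j')/n$ and $C$ summable. Then \emph{Theorems \ref{main}, \ref{centered} and \ref{square} hold with the same equations.}

Indeed, the proof of \eqref{small} is unchanged. Keep the notation $\cS(X)$ for the right-hand side of \eqref{S}. We now have $\sum_rW_rXW_r=\cS(X)+\cS'(X)$, where $\cS'(X)$ has zero diagonal blocks and off-diagonal blocks
$$
\EE\,ZX_{21}Z=\frac1n\sum_kC(k)\,J_N^{k_1}X_{21}^\T J_n^{k_2},\qquad
\EE\,Z^\T X_{12}Z^\T=\big(\EE\,ZX_{12}^\T Z\big)^\T.
$$
Hence $\|\cS'(X)\|\le\kappa\|X\|/n$. The only effect on the proof is an additional term $\EE[\tau(BM\cS'(G)G)\,\bar\xi\,]$ in \eqref{key}. Its modulus is at most $8\kappa\eta^{-4}/n$, so Lemma \ref{lem:random} still holds.

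\begin{rem}
Section 5 of the preprint \cite{HLN05} states, with the proof omitted, that $\sigma(s,t)$ should be replaced by $\sigma(s/2,t/2)$ for real fields. This replacement is not valid in general. By \eqref{eq:centered},
$$
\pi_z([0,1])=-\frac1z-\frac1{z^2}\iint\sigma+O(|z|^{-3})
$$
along the imaginary axis, so the limit determines $\iint\sigma$. If $h$ is the indicator of $\{(0,0),(1,1)\}$, then $\sigma(s,t)=2+2\cos2\pi(s-t)$ has integral $2$, whereas $\sigma(s/2,t/2)$ has integral $2+8/\pi^2$. The unmodified equation \eqref{eq:centered} agrees with the result for real centered fields in \cite{BMP15}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AL22}
A.~Adhikari and M.~Lemm.
Universal eigenvalue statistics for dynamically defined matrices.
arXiv:2201.00851.

\bibitem{AEK19}
O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger.
Stability of the matrix Dyson equation and random matrices with correlations.
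\emph{Probab. Theory Related Fields}, 173, 2019. arXiv:1604.08188.

\bibitem{AK22}
J.~Alt and T.~Kr\"uger.
Local elliptic law.
\emph{Bernoulli}, 28, 2022. arXiv:2102.03335.

\bibitem{BMP15}
M.~Banna, F.~Merlev\`ede and M.~Peligrad.
On the limiting spectral distribution for a large class of symmetric random matrices with correlated entries.
\emph{Stochastic Process. Appl.}, 125, 2015. arXiv:1312.0037.

\bibitem{BKV96}
A.~Boutet de Monvel, A.~Khorunzhy and V.~Vasilchuk.
Limiting eigenvalue distribution of random matrices with correlated entries.
\emph{Markov Process. Related Fields}, 2:607--636, 1996.

\bibitem{EKS19}
L.~Erd\H{o}s, T.~Kr\"uger and D.~Schr\"oder.
Random matrices with slow correlation decay.
\emph{Forum Math. Sigma}, 7, 2019. arXiv:1705.10661.

\bibitem{Gir01}
V.~L. Girko.
\emph{Theory of Stochastic Canonical Equations}, Vol.~I.
Kluwer, 2001.

\bibitem{HLN05}
W.~Hachem, P.~Loubaton and J.~Najim.
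The empirical eigenvalue distribution of a Gram matrix: from independence to stationarity.
\emph{Markov Process. Related Fields}, 11:629--648, 2005. arXiv:math/0502535.

\bibitem{HLN06}
W.~Hachem, P.~Loubaton and J.~Najim.
The empirical distribution of the eigenvalues of a Gram matrix with a given variance profile.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42:649--670, 2006. arXiv:math/0411333.

\bibitem{HKR18}
Y.~He, A.~Knowles and R.~Rosenthal.
Isotropic self-consistent equations for mean-field random matrices.
\emph{Probab. Theory Related Fields}, 171, 2018. arXiv:1611.05364.

\bibitem{HRS07}
J.~W. Helton, R.~Rashidi Far and R.~Speicher.
Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints.
\emph{Int. Math. Res. Not.}, 2007.

\bibitem{KKP96}
A.~Khorunzhy, B.~Khoruzhenko and L.~Pastur.
Asymptotic properties of large random matrices with independent entries.
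\emph{J. Math. Phys.}, 37:5033--5060, 1996.

\bibitem{PS11}
L.~Pastur and M.~Shcherbina.
\emph{Eigenvalue Distribution of Large Random Matrices}.
American Mathematical Society, 2011.

\bibitem{Rud91}
W.~Rudin.
\emph{Functional Analysis}, second edition.
McGraw-Hill, 1991.

\bibitem{ZTZXS26}
Z.~Zhuang, A.~Tang, X.~Zhang, D.~Xu and S.~Song.
A unified framework for characterizing general MIMO channels.
arXiv:2610.08932, 2026.

\end{thebibliography}

\end{document}
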